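\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{{\mathcal H}^{N-1}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\cB}{\overline{B}}
\newcommand{\ep}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[A short existence proof for a crystal growth model]
{A short existence proof for a polymer crystal growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cardaliaguet, Ley and
Monteillet on global solutions, in any dimension, of an eikonal equation coupled
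to a heat equation with a source on the moving front. No regularity of the front
or of optimal trajectories is needed. The source is treated as the volume swept by
the front. This volume is bounded by using one elementary covering lemma at two
successive scales, and a single potential estimate then gives all the required
bounds on the temperature.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note concerns the system
\begin{equation}\label{system}
\left\{\begin{array}{lll}
i) & u_t=\bar g(v)\,|Du| & \text{in } \R^N\times(0,T),\\[1mm]
ii) & v_t-\Delta v+\kappa\,\bar g(v)\,\Hs\lfloor\{u(\cdot,t)=0\}=0
    & \text{in } \R^N\times(0,T),\\[1mm]
iii) & u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 & \text{in } \R^N.
\end{array}\right.
\end{equation}
For $N=3$ it describes a polymer crystal growing in a temperature field $v$
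(see \cite{bcs02,fv01}). The surface of the crystal is
$\Gamma(t)=\{u(\cdot,t)=0\}$. It advances with normal velocity $\bar g(v)>0$ and
exchanges heat in proportion to that velocity.

Friedman and Vel\'azquez \cite{fv01} constructed smooth solutions for short times.
Later on the front may become singular, so that \eqref{system}-$i)$ has to be read
in the viscosity sense, and the surface measure in \eqref{system}-$ii)$ becomes hard
to control. Global solutions were obtained by Su and Burger \cite{sb06,sb07} for
$N=2$, and by Cardaliaguet, Ley and Monteillet \cite{clm} for every $N$. The argument
of \cite{clm} is the only one we know of for $N\geq3$. Our purpose is to reprove
its main theorem by simpler means. The notion of solution and the hypotheses are
those of \cite{clm}.

\begin{Definition}\label{defsol}
A bounded, uniformly continuous pair $(u,v):\R^N\times[0,T]\to\R^2$ is a solution
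of \eqref{system} if it takes the initial values $iii)$, if $i)$ holds in the
viscosity sense, if
$$
\int_0^T\Hs(\{u(\cdot,t)=0\})\,dt<+\infty,
$$
and if $ii)$ holds in the sense of distributions.
\end{Definition}

We call {\bf (A)} the following three conditions.
\begin{enumerate}
\item[{\bf (A1)}] $\kappa\in\R$, and $\bar g:\R\to[A,B]$ is Lipschitz continuous,
where $0<A\leq B$.
\item[{\bf (A2)}] $v_0$ is bounded and Lipschitz continuous on $\R^N$.
\item[{\bf (A3)}] $u_0$ is bounded and Lipschitz continuous on $\R^N$, and
$\{u_0=0\}=\partial\{u_0>0\}$. The set $K_0=\{u_0\geq0\}$ is compact, and it is a
union of closed balls of some fixed radius $r_0>0$.
\end{enumerate}
The boundedness of $u_0$ is implicit in \cite{clm}, being forced by
Definition~\ref{defsol}. Without it, everything below remains true with $u-u_0$
bounded in place of $u$.

\begin{Theorem}[\cite{clm}]\label{main}
Assume {\bf (A)} and let $T>0$. Then \eqref{system} has a solution $(u,v)$, bounded
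on $\R^N\times[0,T]$, such that for all $x,y\in\R^N$ and $s,t\in[0,T]$,
\begin{align*}
|v(x,t)-v(y,t)|&\leq C\,|x-y|\,\big(1+\big|\log|x-y|\big|\big),\\
|v(x,t)-v(x,s)|&\leq C\,|t-s|^{1/2}\big(1+\big|\log|t-s|\big|\big).
\end{align*}
The constant $C$ depends only on $T$ and on the data in {\bf (A)}.
\end{Theorem}

The proof also shows that the logarithm in the second estimate can be dropped
(Remark~\ref{nolog}). Like \cite{clm}, it says nothing about uniqueness.

The proof in \cite{clm} shows that extremal trajectories have H\"older continuous
directions, deduces interior paraboloid and cone properties, and covers the front by
Lipschitz graphs. The temperature is then estimated on these graphs, one norm at a
time, and the surface term is shown to be stable through the convergence of the
normals. We avoid all these steps by means of two observations.

The first concerns the source. Let a front move with a prescribed velocity $c$, and
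let $z(x)$ be the time at which it reaches $x$. Since $c\,|Dz|=1$, the measure
$\mu=c\,\Hs\lfloor\Gamma(t)\,dt$ is the image of Lebesgue measure under
$x\mapsto(x,z(x))$. We use $\mu$ itself as the source in the fixed point map. Its
stability then follows from the pointwise convergence of $z$, and the only estimate
needed is a bound on the $\mu$-measure of parabolic balls.

The second gives this bound. If $c$ is $\alpha$-H\"older in space with constant $L$,
then at scale $r$ the crystal has interior balls up to an error $CLr^{1+\alpha}$.
So the front has the covering numbers of a hypersurface, up to a factor $CL$,
between the scales $r$ and $r^{1+\alpha}$. Repeating this down to scale $0$ would
lose infinitely many factors, but the heat equation only requires us to go from
$r$ to $r^2$. With
$$
\alpha=\sqrt2-1,
$$
two steps $r\to r^{\sqrt2}\to r^2$ suffice, at a cost $CL^2$. Interpolation with a
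trivial bound makes the temperature $\alpha$-H\"older with constant $CL^{2\alpha}$,
and the estimates close because $2\alpha<1$.

The frame of the proof is taken from \cite{clm}: the control formula, the minimal
time function, and Schauder's theorem in a class defined by a H\"older bound, which
is reproduced with a sublinear constant, and a log-Lipschitz bound, which allows
Osgood's argument. The comparison of a trajectory with straight paths is used in
\cite{clm}, where it is credited to \cite{sb06,sb07}. Interior balls and perimeter
bounds for smoother velocities are found in \cite{acm05,cc06,cf06}, and the sorting of
boundary points into finitely many directions in \cite{bclm09,clm}. The measure $\mu$
is the time derivative of the indicator function of the crystal. This is the
classical enthalpy form of the Stefan condition and, as we recall it, the form used by Su
and Burger. Proposition~\ref{heat} is a parabolic version of a standard estimate
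for Riesz potentials. What we believe to be new is the two-step covering argument,
and the way it combines with these ingredients. No result of the papers just cited
is used.

Section~\ref{seceik} treats the eikonal equation and Section~\ref{secheat} the heat
equation. The fixed point is constructed in Section~\ref{secfix}.

\medskip

\noindent{\bf Notations.} $B(x,r)$ and $\cB(x,r)$ are the open and closed balls of
$\R^N$, with $B(x,r)=\emptyset$ if $r\leq0$. Cubes are closed and have edges parallel
to the basis vectors $e_1,\dots,e_N$. For $X=(x,t)\in\R^{N+1}$ we put
$\|X\|=|x|+|t|^{1/2}$, which satisfies the triangle inequality. We write
$\sigma(r)=r(1+|\log r|)$, $\sigma(0)=0$; this function is increasing. The letter $C$
stands for constants depending only on $N$, $T$ and the data in {\bf (A)}. In
particular, $C$ never depends on the parameters $L$ and $\Lambda$ below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
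\section{Control formula and covering estimates for the eikonal equation}
\label{seceik}

Given $L,\Lambda\geq1$, let $\Cc=\Cc(L,\Lambda)$ be the set of continuous velocities
$c:\R^N\times[0,T]\to[A,B]$ such that, for all $x,y,t$,
\begin{equation}\label{class}
|c(x,t)-c(y,t)|\leq\min\big\{L|x-y|^\alpha,\ \Lambda\,\sigma(|x-y|)\big\},
\qquad\alpha=\sqrt2-1.
\end{equation}
We extend them by $c(x,t)=c(x,T)$ for $t>T$. In this section we fix $c\in\Cc$ and study
\begin{equation}\label{eik}
u_t=c(x,t)|Du|\quad\text{in }\R^N\times(0,+\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}

\subsection{Representation formula and minimal time function}

This subsection contains standard material. A Lipschitz path $\gamma$ is
\emph{admissible} for $c$ if $|\gamma'(\tau)|\leq c(\gamma(\tau),\tau)$ a.e.
Admissibility is preserved by concatenation and by uniform limits.

\begin{Lemma}\label{osgood}
For each $S>0$ there is a modulus of continuity $\omega$, depending only on
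$\Lambda S$, with the following property. Let $\gamma$ be admissible for $c$ on
$[0,t]$, $t\leq S$, and let $\tilde c\in\Cc$, $s\in\{0,t\}$, $y\in\R^N$. Then some path
$\tilde\gamma$, admissible for $\tilde c$ on $[0,t]$, satisfies $\tilde\gamma(s)=y$ and
$$
\max_{[0,t]}|\tilde\gamma-\gamma|\leq
\omega\big(|y-\gamma(s)|+S\|\tilde c-c\|_\infty\big).
$$
\end{Lemma}

\begin{proof}
Write $\gamma'=c(\gamma,\tau)b(\tau)$ with $|b|\leq1$. The field
$\tilde c(x,\tau)b(\tau)$ is bounded, continuous in $x$ and measurable in $\tau$, so by
Carath\'eodory's theorem \cite[Ch.~2]{cl55} it has an integral curve $\tilde\gamma$ on
$[0,t]$ with $\tilde\gamma(s)=y$. If $\ep>|y-\gamma(s)|+S\|\tilde c-c\|_\infty$, the function
$f(\tau)=\ep+\Lambda\big|\int_s^\tau\sigma(|\tilde\gamma-\gamma|)\big|$ dominates
$|\tilde\gamma-\gamma|$, and hence $|f'|\leq\Lambda\sigma(f)$. Therefore
$f\leq\omega(\ep)$, where $\int_\ep^{\omega(\ep)}dr/\sigma(r)=\Lambda S$. Since
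$\int dr/\sigma(r)$ diverges both at $+\infty$ and at $0$, $\omega$ is finite and
$\omega(0^+)=0$.
\end{proof}

We define
\begin{gather}
u(x,t)=\max\{u_0(\gamma(0))\,;\ \gamma\text{ admissible on }[0,t],\ \gamma(t)=x\},
\label{control}\\
K(t)=\{u(\cdot,t)\geq0\},\qquad z(x)=\inf\{t\geq0\,;\ x\in K(t)\}.\notag
\end{gather}
The maximum is attained by Ascoli's theorem, and $K(t)$ is the set reached at time
$t$ by admissible paths issued from $K_0$. Let $\mu$ be the image of Lebesgue measure
on $\{0<z<T\}$ under $x\mapsto(x,z(x))$. We write $u_c$, $z_c$, $\mu_c$ when the velocity
varies. (If $K_0=\emptyset$, then $u<0$, $z\equiv+\infty$ and $\mu=0$. All that concerns
the front is then trivial, and we disregard this case.)

\begin{Proposition}\label{basic}\
\begin{enumerate}
\item[$(i)$] $u$ is a viscosity solution of \eqref{eik}. It is bounded and uniformly
continuous on $\R^N\times[0,S]$ for every $S$, and for $t,h\geq0$,
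\begin{equation}\label{speed}
K(t)+\cB(0,Ah)\subset K(t+h)\subset K(t)+\cB(0,Bh).
\end{equation}
\item[$(ii)$] $z$ is Lipschitz continuous and $\{z=0\}=K_0$. For $t>0$, the numbers
$u(x,t)$ and $t-z(x)$ have the same sign $(+$, $-$ or $0)$.
\item[$(iii)$] For every Borel function $\varphi\geq0$,
\begin{equation}\label{coarea}
\int\varphi\,d\mu=\int_0^T\!\!\int_{\{u(\cdot,t)=0\}}\varphi(x,t)\,c(x,t)\,d\Hs(x)\,dt .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
$(i)$ Fix $(x,t)$ and $0<h\leq t$. Let $E_h$ be the compact set of starting points of
the admissible paths on $[t-h,t]$ that end at $x$. By \eqref{control},
\begin{equation}\label{dpp}
u(x,t)=\max_{E_h}u(\cdot,t-h),\qquad \cB(x,hc_h^-)\subset E_h\subset\cB(x,hc_h^+),
\end{equation}
where $c_h^-,c_h^+\in[A,B]$ are the extreme values of $c$ on $\cB(x,Bh)\times[t-h,t]$.
This gives \eqref{speed} and $0\leq u(x,t)-u_0(x)\leq Bt\|Du_0\|_\infty$.
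Lemma~\ref{osgood}, used with $s=t$ on optimal paths, gives for $t\leq S$ and
$\tilde c\in\Cc$
\begin{equation}\label{contu}
|u_c(x,t)-u_{\tilde c}(y,t)|\leq\|Du_0\|_\infty\,
\omega\big(|x-y|+S\|c-\tilde c\|_\infty\big).
\end{equation}
So $u$ is uniformly continuous in space, and then in time by \eqref{dpp}.

Since $c_h^\pm\to c(x,t)$ as $h\to0$, any continuous function $\phi$ that is
differentiable at $(x,t)$ satisfies
\begin{equation}\label{taylor}
\max_{E_h}\phi(\cdot,t-h)=\phi(x,t)-h\,\big(\phi_t-c|D\phi|\big)(x,t)+o(h).
\end{equation}
If $\phi$ touches $u$ from above at $(x,t)$, the left-hand side is at least
$\phi(x,t)$ for small $h$ by \eqref{dpp}, whence $\phi_t\leq c|D\phi|$ at $(x,t)$. If
$\phi$ touches $u$ from below, both inequalities are reversed.

$(ii)$ By the continuity of $u$ and \eqref{speed}, $K(t)=\{z\leq t\}$, and $z$ is finite
and $1/A$-Lipschitz. We have $u(x,t)<0$ for $t<z(x)$, so $u(x,t)=0$ if $t=z(x)>0$.
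Let now $t>s=z(x)$, and let $\gamma$ be admissible on $[0,s]$, from $K_0$ to $x$. By
{\bf (A3)}, $\{u_0>0\}$ is dense in $K_0$. Lemma~\ref{osgood} thus provides an admissible
path $\tilde\gamma$ with $u_0(\tilde\gamma(0))>0$ and $|\tilde\gamma(s)-x|\leq A(t-s)$.
By \eqref{dpp}, $u(x,t)\geq u(\tilde\gamma(s),s)>0$.

$(iii)$ By Rademacher's theorem $z$ is differentiable a.e. Let $x$ be such a point, with
$t=z(x)>0$, and put $\phi(y,s)=s-z(y)$. For $h<t$ we have
$\max_{E_h}u(\cdot,t-h)=u(x,t)=0$, hence $\max_{E_h}\phi(\cdot,t-h)=0$ by $(ii)$. Now
\eqref{taylor} gives $c(x,z(x))|Dz(x)|=1$. The coarea formula \cite[Sect.~3.4]{eg92}
states that $\int f|Dz|\,dx=\int_\R\int_{\{z=t\}}f\,d\Hs dt$ for Lipschitz $z$ and Borel
$f\geq0$. Taking $f(x)=(\varphi c)(x,z(x))\,{\bf 1}_{\{0<z<T\}}(x)$ and using $(ii)$, we
obtain \eqref{coarea}.
\end{proof}

\subsection{Approximate interior balls and a covering lemma}

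In the rest of the section, only the H\"older bound in \eqref{class} enters the estimates.

\begin{Lemma}\label{ball}
Let $C_0=\max\{4/A,\,r_0^{-\alpha}\}$. For all $t\geq0$, $x\in K(t)$ and $r>0$, there is
a point $p$ such that
$$
|p-x|\leq r\qquad\text{and}\qquad B\big(p,\,r-C_0Lr^{1+\alpha}\big)\subset K(t).
$$
\end{Lemma}

\begin{proof}
Put $\lambda=1-C_0Lr^\alpha$. If $\lambda\leq0$ the ball is empty, so assume
$\lambda>0$; then $r<r_0$. Let $M(s)$ be the maximum of $c(\cdot,s)$ on $\cB(x,2r)$. Since
$L(4r)^\alpha\leq C_0Lr^\alpha A\leq(1-\lambda)M(s)$,
\begin{equation}\label{pinch}
\lambda M(s)\leq c(\cdot,s)\leq M(s)\qquad\text{on }\cB(x,2r).
\end{equation}
Let $\gamma$ be admissible on $[0,t]$, from $K_0$ to $x$, and let $t_0$ be the smallest
time in $[0,t]$ for which $I:=\int_{t_0}^tM(s)\,ds\leq r$. Followed backwards from $x$,
$\gamma$ has speed at most $M(s)$ while it is in $\cB(x,2r)$. So it cannot leave this ball
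during $[t_0,t]$, and $|\gamma(t_0)-x|\leq I$.

There is a point $p$ with $\gamma(t_0)\in\cB(p,r-I)\subset K(t_0)$. Indeed, if $t_0>0$,
then $I=r$ and we take $p=\gamma(t_0)$. If $t_0=0$, we use that $K_0$ is a union of
closed balls of radius $r_0$, hence also of closed balls of radius $r-I$. In both cases
$|p-x|\leq r$.

Every point of $\cB(p,r-I+\lambda I)$ can be reached from $\cB(p,r-I)$ during $[t_0,t]$
by a radial motion of speed at most $\lambda M(s)$. This motion takes place in
$\cB(p,r)\subset\cB(x,2r)$, so it is admissible by \eqref{pinch}. As
$r-I+\lambda I\geq\lambda r$, we conclude that $B(p,\lambda r)\subset K(t)$.
\end{proof}

\begin{Lemma}\label{cover}
Let $t\geq0$, let $Q$ be a cube of side $\ell\leq1$, and let $h=\ell^{1+\alpha}$. Then
$\partial K(t)\cap Q$ can be covered by at most $CL(\ell/h)^{N-1}$ cubes of side $h$.
\end{Lemma}

\begin{proof}
Put $F=\partial K(t)\cap Q$, $r=\sqrt N\ell$ and $\delta=C_0Lr^{1+\alpha}$. An open ball
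contained in $K(t)$ does not meet $F$. So Lemma~\ref{ball} gives, for each $x\in F$, a
vector $a=a(x)=p-x$ such that
\begin{equation}\label{far}
|a|\leq r,\qquad |a-(y-x)|\geq r-\delta\quad\text{for all }y\in F.
\end{equation}
In particular $|a|\geq r-\delta$, and we can choose $e(x)\in\{\pm e_1,\dots,\pm e_N\}$ with
$$
\langle a,e(x)\rangle\geq|a|/\sqrt N\geq\ell-\delta .
$$

Fix one of the $2N$ directions $e$. Cover $Q$ by at most $(2\ell/h)^{N-1}$ columns
parallel to $e$, whose cross-sections are $(N-1)$-dimensional cubes of side $h$. Let
$x,y\in F$ lie in the same column, with $e(x)=e(y)=e$, and name them so that
$s=\langle y-x,e\rangle\geq0$. Then $s\leq\ell$ and $|y-x-se|\leq\sqrt Nh$. With $a=a(x)$ and
$\eta=\delta+\sqrt Nh$, \eqref{far} gives $|a-se|\geq r-\eta$, and so
$$
|a-se|^2\geq2r|a-se|-r^2\geq r^2-2r\eta .
$$
On the other hand, since $s\leq\ell\leq r$,
$$
|a-se|^2\leq r^2-2s(\ell-\eta)+s^2\leq r^2-s\ell+2r\eta .
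$$
Hence $s\leq4\sqrt N\eta\leq CLh$. The points of $F$ with direction $e$ in a given column
are therefore covered by $CL$ cubes of side $h$. It remains to sum over the columns
and the directions.
\end{proof}

\subsection{A priori bound on the volume swept by the front}

For $r>0$ let
$$
m(r)=\sup_{X\in\R^{N+1}}\mu\big(\{Y\,;\ \|Y-X\|<r\}\big).
$$

\begin{Proposition}\label{morrey}
For all $r>0$, we have $m(r)\leq C\min\{L^2r^{N+1},\,r^N,\,1\}$.
\end{Proposition}

\begin{proof}
Let $X=(x,t)$. The quantity to be estimated is at most the volume of
$$
W=\{y\in B(x,r)\,;\ 0<z(y)<T,\ |z(y)-t|<r^2\}.
$$
This set lies in $B(x,r)$ and, by \eqref{speed}, in the fixed compact set
$\widehat K=K_0+\cB(0,BT)$. This proves the last two bounds, and the first one when
$r\geq1$.

Let $r<1$ and $s=\max\{t-r^2,0\}$. Then $W\subset K(s+2r^2)\setminus K(s)$. By
\eqref{speed}, every point of $W$ is within distance $2Br^2$ of
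$$
F=\partial K(s)\cap\cB(x,(1+2B)r).
$$
Cover $F$ by $C$ cubes of side $r$. Apply Lemma~\ref{cover} to each of them, and then
again to each of the resulting cubes of side $r^{\sqrt2}$. Since $1+\alpha=\sqrt2$, this
covers $F$ by at most
$$
CL\Big(\frac{r}{r^{\sqrt2}}\Big)^{N-1}\cdot CL\Big(\frac{r^{\sqrt2}}{r^2}\Big)^{N-1}
=CL^2r^{1-N}
$$
cubes of side $r^2$. The concentric cubes of side $(1+4B)r^2$ cover $W$, whose volume is
thus at most $CL^2r^{1-N}r^{2N}=CL^2r^{N+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A priori estimates for the heat equation}\label{secheat}

Let $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ for $t>0$ and $G(x,t)=0$ for $t\leq0$. For
$c\in\Cc$ and $X=(x,t)\in\R^N\times[0,T]$, set
$$
V(X)=\int_{\R^N}G(y,1)\,v_0(x-\sqrt t\,y)\,dy,\qquad w_c(X)=\int G(X-Y)\,d\mu_c(Y).
$$
The function $V$ solves the heat equation with initial value $v_0$, and by {\bf (A2)}
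\begin{equation}\label{estV}
|V|\leq C,\qquad|V(X)-V(X')|\leq C\min\{1,\|X-X'\|\}.
\end{equation}
Since $G$ is the fundamental solution and $\mu_c$ is a finite measure carried by
$\widehat K\times(0,T)$, we have $(w_c)_t-\Delta w_c=\mu_c$ in the sense of distributions,
and $w_c(\cdot,0)=0$.

\begin{Proposition}\label{heat}
For $c\in\Cc$, $X,X'\in\R^N\times[0,T]$ and $d=\|X-X'\|$,
$$
0\leq w_c\leq CL^2,\qquad
|w_c(X)-w_c(X')|\leq C\min\big\{L^{2\alpha}d^{\alpha},\ L^2\sigma(d)\big\}.
$$
\end{Proposition}

\begin{proof}
The kernel $G$ is smooth on $\R^{N+1}\setminus\{0\}$, and
$G(\lambda x,\lambda^2t)=\lambda^{-N}G(x,t)$. Hence
\begin{equation}\label{kernel}
G(Z)\leq C\|Z\|^{-N},\quad|DG(Z)|\leq C\|Z\|^{-N-1},\quad|G_t(Z)|\leq C\|Z\|^{-N-2}.
\end{equation}
Writing $\|Z\|^{-N}=N\int_{\|Z\|}^\infty r^{-N-1}dr$, we get from Fubini's theorem and
Proposition~\ref{morrey}
$$
w_c(X)\leq C\int_0^\infty\frac{m(r)}{r^{N+1}}\,dr\leq CL^2 .
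$$

Next let $\rho=\rho(Y)=\min\{\|X-Y\|,\|X'-Y\|\}$. Then
$$
|G(X-Y)-G(X'-Y)|\leq\frac{C}{\rho^N}\min\Big\{1,\frac d\rho\Big\}
\leq C\int_\rho^\infty\min\Big\{1,\frac dr\Big\}\frac{dr}{r^{N+1}} .
$$
For $\rho\leq2d$, the first inequality follows from the bound on $G$. For $\rho>2d$, all
points $Z$ of the segment $[X,X']$ satisfy $\|Z-Y\|\geq\rho/2$, and the mean value theorem
bounds the difference by $C(d\rho^{-N-1}+d^2\rho^{-N-2})$. The second inequality is seen
by integrating over $[\rho,2\rho]$ only. As $\mu_c(\{\rho<r\})\leq2m(r)$, Fubini's theorem gives
\begin{equation}\label{master}
|w_c(X)-w_c(X')|\leq C\int_0^\infty\min\Big\{1,\frac dr\Big\}\frac{m(r)}{r^{N+1}}\,dr .
\end{equation}

We use Proposition~\ref{morrey} in \eqref{master} in two ways. First,
$m(r)\leq Cr^N\min\{L^2r,1\}\leq CL^{2\alpha}r^{N+\alpha}$, which yields the bound
$$
CL^{2\alpha}\int_0^\infty\min\Big\{1,\frac dr\Big\}r^{\alpha-1}dr\leq CL^{2\alpha}d^\alpha .
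$$
Second, $m(r)\leq CL^2\min\{r^{N+1},1\}$, which for $d\leq1$ yields
$$
CL^2\Big(\int_0^ddr+d\int_d^1\frac{dr}r+d\int_1^\infty\frac{dr}{r^{N+2}}\Big)
\leq CL^2\sigma(d).
$$
For $d>1$ this last bound follows from $0\leq w_c\leq CL^2$.
\end{proof}

\begin{Remark}\label{nolog}
If $X$ and $X'$ differ only in time, the term $d\rho^{-N-1}$ is absent, so $d/r$ may be
replaced by $d^2/r^2$ in \eqref{master}. Since $\int_0^\infty\min\{1,d^2/r^2\}\,dr=2d$, we get
$|w_c(x,t)-w_c(x,s)|\leq CL^2|t-s|^{1/2}$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability and existence for the coupled system}\label{secfix}

Let $\mathcal E$ be the Banach space of bounded continuous functions on $\R^N\times[0,T]$,
with the uniform norm. The set $\Cc$ is a nonempty closed convex subset of $\mathcal E$.

\subsection{Compactness and stability}

\begin{Lemma}\label{stab}
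The map $c\mapsto w_c$ is continuous from $\Cc$ to $\mathcal E$, and its image is
relatively compact.
\end{Lemma}

\begin{proof}
The functions $w_c$ are uniformly bounded and equicontinuous by Proposition~\ref{heat}.
They tend to $0$ uniformly at infinity, because
$w_c(x,t)\leq C\operatorname{dist}(x,\widehat K)^{-N}$ by \eqref{kernel}. So they form a
relatively compact set, by Ascoli's theorem.

Let $c_n\to c$ in $\Cc$. By \eqref{contu}, $u_{c_n}\to u_c$ pointwise. If $t>0$ and
$t\neq z_c(x)$, then $u_c(x,t)\neq0$, and Proposition~\ref{basic}~$(ii)$ shows that
$t-z_{c_n}(x)$ has the sign of $t-z_c(x)$ for large $n$. Thus $z_{c_n}\to z_c$ pointwise.
For $\varphi\in C_c^\infty(\R^N\times(0,T))$, the function
$\psi(Y)=\int G(X-Y)\varphi(X)\,dX$ is bounded and continuous on $\R^N\times[0,+\infty)$,
and it vanishes at times $\geq T$. By dominated convergence,
$$
\int w_{c_n}\varphi=\int_{\widehat K\setminus K_0}\psi(y,z_{c_n}(y))\,dy
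\ \longrightarrow\ \int_{\widehat K\setminus K_0}\psi(y,z_c(y))\,dy=\int w_c\,\varphi .
$$
So $w_c$ is the only possible cluster point of $(w_{c_n})$, and $w_{c_n}\to w_c$ in
$\mathcal E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $c\in\Cc(L,\Lambda)$ put
$$
v_c=V-\kappa w_c,\qquad\Phi(c)=\bar g(v_c).
$$
The function $\Phi(c)$ is continuous, with values in $[A,B]$. By \eqref{estV} and
Proposition~\ref{heat}, there is $C_1\geq1$, depending only on $T$ and the data, such that
$$
|\Phi(c)(x,t)-\Phi(c)(y,t)|\leq
\min\big\{C_1L^{2\alpha}|x-y|^\alpha,\ C_1L^2\sigma(|x-y|)\big\}.
$$
Since $2\alpha<1$, we may choose
$$
L=C_1^{1/(1-2\alpha)},\qquad\Lambda=C_1L^2,
$$
and then $\Phi$ maps $\Cc$ into itself. By Lemma~\ref{stab} and {\bf (A1)}, $\Phi$ is
continuous and has relatively compact image. Schauder's theorem \cite[Cor.~11.2]{gt}
states that such a self-map of a nonempty closed convex subset of a Banach space has a
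fixed point. Let $c=\Phi(c)$, $u=u_c$ and $v=v_c$, so that $c=\bar g(v)$.

By Proposition~\ref{basic}~$(i)$, $u$ is a bounded, uniformly continuous viscosity
solution of \eqref{system}-$i)$ with $u(\cdot,0)=u_0$. By \eqref{coarea},
$$
A\int_0^T\Hs(\{u(\cdot,t)=0\})\,dt\leq\mu_c(\R^{N+1})<+\infty
$$
and, in the sense of distributions,
$$
v_t-\Delta v=-\kappa\mu_c=-\kappa\,\bar g(v)\,\Hs\lfloor\{u(\cdot,t)=0\},
$$
while $v(\cdot,0)=v_0$. Finally, $L$ depends only on $T$ and the data, so \eqref{estV} and
Proposition~\ref{heat} give
$$
|v|\leq C,\qquad|v(x,t)-v(y,s)|\leq C\,\sigma\big(|x-y|+|t-s|^{1/2}\big).
$$
Thus $v$ is bounded and uniformly continuous, and the cases $s=t$ and $y=x$ are the two
estimates of the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{acm05} O.~Alvarez, P.~Cardaliaguet and R.~Monneau,
Existence and uniqueness for dislocation dynamics with nonnegative velocity,
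\emph{Interfaces Free Bound.} 7 (2005), 415--434.

\bibitem{bclm09} G.~Barles, P.~Cardaliaguet, O.~Ley and A.~Monteillet,
Uniqueness results for nonlocal Hamilton--Jacobi equations,
\emph{J. Funct. Anal.} 257 (2009), 1261--1287; arXiv:0803.2480.

\bibitem{bcs02} M.~Burger, V.~Capasso and C.~Salani,
Modelling multi-dimensional crystallization of polymers in interaction with heat
transfer, \emph{Nonlinear Anal. Real World Appl.} 3 (2002), 139--160.

\bibitem{cc06} P.~Cannarsa and P.~Cardaliaguet,
Perimeter estimates for reachable sets of control systems,
\emph{J. Convex Anal.} 13 (2006), 253--267.

\bibitem{cf06} P.~Cannarsa and H.~Frankowska,
Interior sphere property of attainable sets and time optimal control problems,
\emph{ESAIM Control Optim. Calc. Var.} 12 (2006), 350--370.

\bibitem{clm} P.~Cardaliaguet, O.~Ley and A.~Monteillet,
Viscosity solutions for a polymer crystal growth model,
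\emph{Indiana Univ. Math. J.} 60 (2011); arXiv:1003.1059.

\bibitem{cl55} E.~A.~Coddington and N.~Levinson,
\emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{eg92} L.~C.~Evans and R.~F.~Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{fv01} A.~Friedman and J.~J.~L.~Vel\'azquez,
A free boundary problem associated with crystallization of polymers in a temperature
field, \emph{Indiana Univ. Math. J.} 50 (2001), 1609--1649.

\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{sb06} B.~Su and M.~Burger,
Weak solutions of a polymer crystal growth model, preprint, 2006.

\bibitem{sb07} B.~Su and M.~Burger,
Global weak solutions of non-isothermal front propagation problem,
\emph{Electron. Res. Announc. Amer. Math. Soc.} 13 (2007), 46--52.

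\end{thebibliography}

\end{document}
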